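\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf From stable branching processes with immigration to
Beta-Fleming-Viot processes with immigration: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A branching population divided by its total mass is sometimes a time-changed
Fleming-Viot process. Foucart and H\'enard (2013) proved this, in the presence
of immigration, for the Feller diffusion and for the $\alpha$-stable branching
processes with $1<\alpha<2$. We give a short proof of their theorem which
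starts from the Laplace transform and treats both cases together. It consists
in integrating the exponential martingales of the branching process against
$dq/q$, where $q$ is the Laplace parameter. A single bound shows that the
random clock runs to infinity and yields a martingale for the logarithm of the
ratio process. The Beta rates are then read off a binomial series.
\end{abstract}

\noindent{\bf Key words.} Continuous-state branching processes, Immigration,
Fleming-Viot processes, Beta-coalescent, Random time change, Frullani integral.

\section{Introduction}

The proportions of types in a branching population do not in general form a
Markov process, because their evolution depends on the total mass. Shiga
\cite{Shiga} showed that for the Feller diffusion a random change of time
removes this dependence and produces a Fleming-Viot process; see also Perkins
\cite{Perkins}. Birkner \textit{et al.} \cite{Birk} obtained the
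$Beta(2-\alpha,\alpha)$-Fleming-Viot process in the same way from the
$\alpha$-stable branching process. Foucart and H\'enard \cite{FH} then allowed
for immigration. Their theorem relates the continuous-state branching processes
with immigration (CBIs) of Kawazu and Watanabe \cite{KW} to the $M$-generalized
Fleming-Viot processes with immigration ($M$-GFVIs) of Foucart \cite{Fou}. Here
$M=(\Lambda_0,\Lambda_1)$ is a pair of finite measures, the first governing
immigration and the second reproduction. If $Y$ denotes the total mass, the
process of proportions, run on the clock $C(t)=\int_0^tY_s^{1-\alpha}ds$, is an
$M$-GFVI with
\begin{itemize}
\item $M=(\beta\delta_0,\sigma^2\delta_0)$ for the Feller diffusion
($\alpha=2$) with branching rate $\sigma^2$ and immigration rate $\beta$;
\item $M=(c'Beta(2-\alpha,\alpha-1),\,cBeta(2-\alpha,\alpha))$ when
reproduction and immigration have L\'evy measures $ch^{-1-\alpha}dh$ and
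$c'h^{-\alpha}dh$, with $1<\alpha<2$.
\end{itemize}
The mass may hit $0$, and it is part of the result that the clock reaches
infinity whether or not this happens.

The proof in \cite{FH} factorizes the generator of the measure-valued process,
by separate computations in the two cases. It concludes with general theorems
on time-changed Markov processes and with the well-posedness result of
\cite{Fou}. The divergence of the clock is obtained from self-similarity and a
dichotomy for the hitting time of $0$, which rests on the random covering
results of \cite{FFS}. Later work on related models also starts from the jumps
of the process. Handa \cite{Handa} and Gonz\'alez Casanova, Nu\~nez and P\'erez
\cite{GNP} extend the factorization of generators, respectively to general
immigrant types and to two types with different mechanisms. Berestycki
\textit{et al.} \cite{BDMZ} use stochastic equations for a size-dependent
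immigration. Siri-J\'egousse and Wences \cite{SW} recover the stable case
without immigration from an infinite-dimensional Lamperti transformation.

We start instead from the Laplace transform. Let $Z_t$ be the population at
time $t$, a finite measure on the space of types, and let $g$ be a positive
function. Frullani's formula
\begin{equation}\label{frullani}
\int_0^\infty\big(e^{-q\la g,Z_t\ra}-e^{-q\la 1,Z_t\ra}\big)\frac{dq}{q}
=-\log\frac{\la g,Z_t\ra}{\la 1,Z_t\ra}
\end{equation}
expresses a function of the proportions through exponentials, whose
compensators are explicit. Integrating these compensators against $dq/q$ is a
Gamma integral, and it produces the factor $Y^{1-\alpha}$ of the clock. The
bound which allows the use of Fubini's theorem also forces the clock to
diverge. Finally, the logarithm is a generating function for the moments. No
stochastic calculus, localization or theory of time changes is needed, and the
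two cases are distinguished only when the constants are evaluated.

Several ingredients have precedents. Johnston and Lambert \cite{JL} integrate
over the Laplace parameter to pass from Poisson samples to uniform samples, and
obtain local merger rates of branching processes. Handa \cite[Lemma 2.2]{Handa}
computes the two-type Beta generator on the generating function $(1+tx)^{-1}$,
and he also writes the rates with rising factorials. Our Lemma \ref{series} is
a logarithmic, measure-valued form of his identity. Changing time by optional
stopping is standard and is done for instance in \cite{GNP}. Lemma
\ref{moments} is the usual moment argument behind the duality with coalescents
\cite{BLG3,Fou}. We have not found elsewhere the derivation of the theorem from
\eqref{frullani}, nor the argument for the clock.

\medskip
\noindent\textbf{Outline.} Section \ref{background} defines the two population
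models and lists what we use about them. Section \ref{relations} states the
results and deals with the clock. The theorem is proved in Section
\ref{mainproof}.

\section{The branching population with immigration and the $M$-generalized
Fleming-Viot process with immigration}\label{background}

Let $\mathcal M_f$ and $\mathcal M_1$ be the spaces of finite measures and of
probability measures on $[0,1]$, with the weak topology. We write
$\la g,\eta\ra=\int g\,d\eta$ and $|\eta|=\la1,\eta\ra$. Let $\mathcal C_+$ be
the set of continuous functions from $[0,1]$ to $(0,\infty)$. Positive numbers
are viewed as constant elements of $\mathcal C_+$.

\subsection{Background on branching processes with immigration}

We consider the following branching mechanisms $\Psi$ and immigration
mechanisms $\Phi$.
\begin{itemize}
\item[(i)] For $\sigma^2,\beta\ge0$: $\Psi(q)=\frac12\sigma^2q^2$ and
$\Phi(q)=\beta q$.
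\item[(ii)] For $1<\alpha<2$ and $c,c'\ge0$:
\[
\Psi(q)=\int_0^\infty(e^{-qh}-1+qh)\,\frac{c\,dh}{h^{1+\alpha}},\qquad
\Phi(q)=\int_0^\infty(1-e^{-qh})\,\frac{c'\,dh}{h^{\alpha}}.
\]
\end{itemize}
In both cases $\Psi(q)=aq^\alpha$ and $\Phi(q)=bq^{\alpha-1}$ with $a,b\ge0$,
where
\begin{equation}\label{ab}
(\alpha,a,b)=(2,\sigma^2/2,\beta)\ \text{ in (i)},\qquad
(a,b)=\big(c\,\Gamma(-\alpha),\,-c'\,\Gamma(1-\alpha)\big)\ \text{ in (ii)}.
\end{equation}
Let $v_t(q)$ solve $\partial_tv_t(q)=-\Psi(v_t(q))$ with $v_0(q)=q$, that is,
\[
v_t(q)=\big(q^{1-\alpha}+(\alpha-1)at\big)^{-1/(\alpha-1)}.
\]

In the population $(Z_t,t\ge0)$, types are inherited and all immigrants have
type $0$. Disjoint sets of types evolve as independent branching processes with
mechanism $\Psi$, and the set containing $0$ also receives immigration with
mechanism $\Phi$. In other words, $Z$ is the Markov process on $\mathcal M_f$
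whose semigroup $(P_t)$ acts on $e_g(\eta):=e^{-\la g,\eta\ra}$, for
$g\in\mathcal C_+$, by
\begin{equation}\label{laplace}
P_te_g(\eta)=\exp\Big(-\la v_t\circ g,\eta\ra
-\int_0^t\Phi\big(v_s(g(0))\big)\,ds\Big).
\end{equation}
We take its c\`adl\`ag version (see \cite[Chapter 9]{Li}) and let
$(\mathcal F_t)$ be the usual augmentation of its filtration. The initial value
$Z_0$ is any fixed non-zero measure. When it is the Lebesgue measure,
$x\mapsto Z_t([0,x])$ is the flow of CBIs of \cite{FH}, where $Z_t$ is called
$M_t$.

The total mass $Y_t:=|Z_t|$ is a CBI, hence a Feller process \cite{KW}. Set
$\tau:=\inf\{t\ge0:Y_t=0\}$. By quasi-left-continuity, the times
$\inf\{t:Y_t\le1/n\}$ increase to $\tau$. Thus $Y$ is bounded away from $0$ on
compact subsets of $[0,\tau)$.

For $g\in\mathcal C_+$, the derivative of \eqref{laplace} at $t=0$ is
\[
L_g(\eta):=e^{-\la g,\eta\ra}\big(a\la g^\alpha,\eta\ra-b\,g(0)^{\alpha-1}\big).
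\]
For $t\le1$ the function $v_t\circ g$ stays between two positive constants, so
$\partial_tP_te_g(\eta)$ is bounded in $(t,\eta)\in[0,1]\times\mathcal M_f$.
The semigroup property and dominated convergence then give
$\partial_tP_te_g=P_tL_g$ for all $t$. By the Markov property and
right-continuity,
\begin{equation}\label{expmart}
N^g_t:=e^{-\la g,Z_t\ra}-\int_0^tL_g(Z_s)\,ds
\quad\text{is an $(\mathcal F_t)$-martingale.}
\end{equation}

\subsection{Background on $M$-generalized Fleming-Viot processes with
immigration}

Let $M=(\Lambda_0,\Lambda_1)$ be a pair of finite measures on $[0,1]$, written
as $\Lambda_0(dx)=c_0\delta_0(dx)+x\nu_0(dx)$ and
$\Lambda_1(dx)=c_1\delta_0(dx)+x^2\nu_1(dx)$. The $M$-GFVI, constructed in
\cite[Section 5]{Fou}, is the Markov process on $\mathcal M_1$ whose generator
acts on $G(\rho)=\la f,\rho^{\otimes n}\ra$, for $f$ continuous on $[0,1]^n$,
by
\begin{align*}
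\A G(\rho)={}&c_1\sum_{i<j}\la f^{i,j}-f,\rho^{\otimes n}\ra
+\int\nu_1(dx)\int\rho(dy)\big[G((1-x)\rho+x\delta_y)-G(\rho)\big]\\
&+c_0\sum_j\la f^{0,j}-f,\rho^{\otimes n}\ra
+\int\nu_0(dx)\big[G((1-x)\rho+x\delta_0)-G(\rho)\big].
\end{align*}
Here $f^{i,j}$ and $f^{0,j}$ are obtained from $f$ by replacing the $j$th
variable by the $i$th one and by $0$ respectively. All we use is that its
semigroup $(Q_t)$ exists and satisfies $Q_tG=G+\int_0^tQ_s\A G\,ds$ for these
functions $G$.

For $\phi$ continuous on $[0,1]$, put $G_{n,\phi}(\rho):=\la\phi,\rho\ra^n$.
The binomial formula gives
\begin{equation}\label{gen}
\begin{split}
\A G_{n,\phi}(\rho)={}&\sum_{k=2}^n\binom nk\lambda_{n,k}
\big(\la\phi^k,\rho\ra\la\phi,\rho\ra^{n-k}-\la\phi,\rho\ra^n\big)\\
&+\sum_{k=1}^n\binom nk r_{n,k}
\big(\phi(0)^k\la\phi,\rho\ra^{n-k}-\la\phi,\rho\ra^n\big),
\end{split}
\end{equation}
where the coefficients are the rates of the $M$-coalescent,
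\[
\lambda_{n,k}:=\int x^{k-2}(1-x)^{n-k}\Lambda_1(dx),\qquad
r_{n,k}:=\int x^{k-1}(1-x)^{n-k}\Lambda_0(dx).
\]

\section{Relations between the two models}\label{relations}

\subsection{Forward results}

Define the ratio process and the clock by
\[
R_t:=\frac{Z_t}{Y_t}\quad(t<\tau),\qquad
C(t):=\int_0^tY_s^{1-\alpha}ds\quad(t\le\tau).
\]
On $[0,\tau)$ the function $C$ is finite, continuous and strictly increasing.
The two statements below are due to Foucart and H\'enard \cite{FH}.

\begin{prop}\label{clock}
In cases (i) and (ii), $C(\tau)=\infty$ almost surely. Hence $C$ is a bijection
from $[0,\tau)$ onto $[0,\infty)$.
\end{prop}

For $p,p'>0$, let $Beta(p,p')$ be the measure $x^{p-1}(1-x)^{p'-1}dx$ on
$(0,1)$. It is not normalized, and its mass is
$B(p,p')=\Gamma(p)\Gamma(p')/\Gamma(p+p')$.

\begin{thm}\label{main}
The process $(R_{C^{-1}(t)},t\ge0)$ is an $M$-GFVI started from $Z_0/|Z_0|$,
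where
\begin{itemize}
\item[-] in case (i), $\Lambda_0=\beta\delta_0$ and
$\Lambda_1=\sigma^2\delta_0$;
\item[-] in case (ii), $\Lambda_0=c'Beta(2-\alpha,\alpha-1)$ and
$\Lambda_1=c\,Beta(2-\alpha,\alpha)$.
\end{itemize}
\end{thm}

\begin{remark}
The proofs cover all values of the parameters, and never require knowing
whether $\tau$ is finite. They also give the Markov property in the larger
filtration $(\mathcal F_{C^{-1}(t)})$.
\end{remark}

\subsection{Proof of Proposition \ref{clock}}

For $t\ge0$, let $T_t:=C^{-1}(t)$ if $t<C(\tau)$, and $T_t:=\tau$ otherwise.
This is a stopping time, possibly infinite, and $C(T_t)\le t$. For
$g\in\mathcal C_+$ and $\rho\in\mathcal M_1$, set
\[
H_g(\rho):=a\,\Gamma(\alpha)\,\frac{\la g^\alpha,\rho\ra}{\la g,\rho\ra^\alpha}
-b\,\Gamma(\alpha-1)\,\frac{g(0)^{\alpha-1}}{\la g,\rho\ra^{\alpha-1}}.
\]
The following lemma is used for both the proposition and the theorem.

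\begin{lem}\label{key}
Let $g\in\mathcal C_+$. For every $\eta\neq0$,
\begin{equation}\label{gamma}
\int_0^\infty L_{qg}(\eta)\,\frac{dq}q=|\eta|^{1-\alpha}H_g(\eta/|\eta|).
\end{equation}
There is a constant $K_g$ such that, almost surely, for every $t\ge0$,
\begin{equation}\label{bound}
\int_0^\infty\frac{dq}q\int_0^{T_t}|L_{qg}(Z_s)|\,ds\le K_g\,t.
\end{equation}
Moreover, for each $t$, the stopped martingale $(N^g_{s\wedge T_t},s\ge0)$ is
bounded.
\end{lem}

\begin{proof}
Apply $\int_0^\infty q^{\gamma-1}e^{-qx}dq=\Gamma(\gamma)x^{-\gamma}$, with
$\gamma=\alpha$ and $\gamma=\alpha-1$, to the two terms of
\[
L_{qg}(\eta)=e^{-q\la g,\eta\ra}
\big(aq^\alpha\la g^\alpha,\eta\ra-bq^{\alpha-1}g(0)^{\alpha-1}\big).
\]
This gives \eqref{gamma}. Both terms of $H_g$ are bounded on $\mathcal M_1$, so
the same computation gives
$\int_0^\infty|L_{qg}(\eta)|\,dq/q\le K_g|\eta|^{1-\alpha}$. Since
$\int_0^{T_t}Y_s^{1-\alpha}ds\le t$, we get \eqref{bound}. Finally,
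$\la g,\eta\ra\ge|\eta|\min g$ shows that $|\eta|^{\alpha-1}L_g(\eta)$ is
bounded. Hence $\int_0^{T_t}|L_g(Z_s)|\,ds$ is at most a constant times $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{clock}]
Fix $t$. As $s\to\infty$, the bounded martingale $N^1_{s\wedge T_t}$ converges
almost surely, and so does its integral part. Therefore $Y_{s\wedge T_t}$ has a
limit $W\in[0,\infty]$. For every $q>0$, the bounded martingale
$N^q_{s\wedge T_t}$ gives
\[
\ell(q):=\E\big[e^{-qW}\big]-e^{-qY_0}=\E\int_0^{T_t}L_q(Z_s)\,ds.
\]
By \eqref{bound}, $\int_0^\infty|\ell(q)|\,dq/q<\infty$. But $\ell(q)$ tends to
$\P(W=0)$ as $q\to\infty$ and to $-\P(W=\infty)$ as $q\to0$, while $dq/q$ has
infinite mass at both ends. Both probabilities must vanish.

On the event $\{C(\tau)\le t\}$ we have $T_t=\tau$. If $\tau<\infty$, then
$W=Y_\tau=0$. If $\tau=\infty$, then $\int_0^\infty Y_s^{1-\alpha}ds\le t$
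forces $W=\infty$. So $\P(C(\tau)\le t)=0$ for every $t$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainproof}

By Proposition \ref{clock}, $T_t=C^{-1}(t)<\tau$ for all $t$. Hence
$\rho_t:=R_{T_t}$ defines a c\`adl\`ag process in $\mathcal M_1$, adapted to
$\mathcal G_t:=\mathcal F_{T_t}$. From now on, $M$ is the pair given in Theorem
\ref{main}. We need three lemmas. Lemma \ref{moments} reduces the theorem to a
statement on the powers $\la\phi,\rho_t\ra^n$. Lemma \ref{logmart} finds the
compensator of $\log\la g,\rho_t\ra$, and Lemma \ref{series} expands it around
$g=1$.

\begin{lem}\label{moments}
Suppose that, for every $n\ge1$ and every continuous $\phi$,
\begin{equation}\label{mp}
S^{n,\phi}_t:=G_{n,\phi}(\rho_t)-\int_0^t\A G_{n,\phi}(\rho_s)\,ds
\end{equation}
is a $(\mathcal G_t)$-martingale. Then $(\rho_t)$ is a $(\mathcal G_t)$-Markov
process with semigroup $(Q_t)$.
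\end{lem}

\begin{proof}
Let $V_n$ be the linear span of the functions $G_{m,\phi}$ with $0\le m\le n$
and $\phi$ continuous. By polarization, $V_n$ contains all products of at most
$n$ factors $\la\phi_i,\cdot\ra$. So $\bigcup_nV_n$ is dense in
$C(\mathcal M_1)$ by the Stone-Weierstrass theorem, and \eqref{gen} shows that
$\A G_{n,\phi}+\theta_nG_{n,\phi}\in V_{n-1}$ for a constant $\theta_n$.

Fix $s\ge0$ and $A\in\mathcal G_s$, and put
$D_t(G):=\E\big[1_A\big(G(\rho_{s+t})-Q_tG(\rho_s)\big)\big]$. Every $D_t$
vanishes on the constants $V_0$. If every $D_t$ vanishes on $V_{n-1}$, then
\[
D_t(G_{n,\phi})=\int_0^tD_u(\A G_{n,\phi})\,du
=-\theta_n\int_0^tD_u(G_{n,\phi})\,du,
\]
so $D_t(G_{n,\phi})=0$. By induction and density, $D_t=0$ on $C(\mathcal M_1)$,
which is the claim.
\end{proof}

\begin{lem}\label{logmart}
For every $g\in\mathcal C_+$, the process
\begin{equation}\label{log}
-\log\la g,\rho_t\ra-\int_0^t(H_g-H_1)(\rho_s)\,ds
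\end{equation}
is a $(\mathcal G_t)$-martingale.
\end{lem}

\begin{proof}
For each $q>0$, optional stopping in the bounded martingales of Lemma \ref{key}
shows that $N^{qg}_{T_t}-N^q_{T_t}$ is a $(\mathcal G_t)$-martingale. The
integrand in \eqref{frullani} has constant sign, so \eqref{frullani} and
\eqref{bound} give
\[
\int_0^\infty\big|N^{qg}_{T_t}-N^q_{T_t}\big|\,\frac{dq}q
\le\|\log g\|_\infty+(K_g+K_1)t.
\]
By Fubini's theorem, the integral of these martingales against $dq/q$ is a
martingale. By \eqref{frullani} and \eqref{gamma}, it equals
\[
-\log\la g,\rho_t\ra-\int_0^{T_t}(H_g-H_1)(R_u)\,Y_u^{1-\alpha}\,du.
\]
The substitution $s=C(u)$ turns this into \eqref{log}.
\end{proof}

\begin{lem}\label{series}
Let $\phi$ be continuous with $\|\phi\|_\infty\le1$, and let $|u|<1$. Then,
uniformly in $\rho\in\mathcal M_1$,
\[
(H_{1-u\phi}-H_1)(\rho)=\sum_{n\ge1}\frac{u^n}n\,\A G_{n,\phi}(\rho).
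\]
\end{lem}

\begin{proof}
Write $(x)_k=x(x+1)\cdots(x+k-1)$, with $(x)_0=1$. For $\gamma=\alpha$ and
$\gamma=\alpha-1$, the binomial series
\[
(1-u\phi)^\gamma=\sum_{k\ge0}\frac{(-\gamma)_k}{k!}\,u^k\phi^k,\qquad
\frac{\Gamma(\gamma)}{\la1-u\phi,\rho\ra^\gamma}
=\sum_{j\ge0}\frac{\Gamma(\gamma+j)}{j!}\,u^j\la\phi,\rho\ra^j
\]
converge absolutely and uniformly. Multiplying them, we find that
$H_{1-u\phi}(\rho)$ has constant term $H_1(\rho)$ and that, for $n\ge1$, the
coefficient of $u^n/n$ is
\begin{equation}\label{coef}
\sum_{k=0}^n\binom nk\Big(\lambda'_{n,k}\la\phi^k,\rho\ra
+r'_{n,k}\,\phi(0)^k\Big)\la\phi,\rho\ra^{n-k},
\end{equation}
where
\[
\lambda'_{n,k}:=a\,(-\alpha)_k\,\frac{\Gamma(n-k+\alpha)}{\Gamma(n)},\qquad
r'_{n,k}:=-b\,(1-\alpha)_k\,\frac{\Gamma(n-k+\alpha-1)}{\Gamma(n)}.
\]
Since $H_{1-u}=H_1$, the choice $\phi=1$ gives
$\sum_{k=0}^n\binom nk(\lambda'_{n,k}+r'_{n,k})=0$. Subtract this sum,
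multiplied by $\la\phi,\rho\ra^n$, from \eqref{coef}. The terms in
$\lambda'_{n,0}$, $\lambda'_{n,1}$ and $r'_{n,0}$ cancel, and what remains is
\eqref{gen} with $\lambda',r'$ in place of $\lambda,r$. It is left to compare
the constants, using \eqref{ab}.
\begin{itemize}
\item In case (i), $\lambda'_{n,2}=\sigma^2$ and $r'_{n,1}=\beta$, while
$\lambda'_{n,k}=0$ for $k\ge3$ and $r'_{n,k}=0$ for $k\ge2$. These are the
rates of $M=(\beta\delta_0,\sigma^2\delta_0)$.
\item In case (ii), $a(-\alpha)_k=c\,\Gamma(k-\alpha)$ and
$-b(1-\alpha)_k=c'\,\Gamma(k+1-\alpha)$. Hence
\begin{align*}
\lambda'_{n,k}&=c\,B(k-\alpha,\,n-k+\alpha)=\lambda_{n,k}&&(2\le k\le n),\\
r'_{n,k}&=c'B(k+1-\alpha,\,n-k+\alpha-1)=r_{n,k}&&(1\le k\le n).\qedhere
\end{align*}
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\phi$ be continuous with $\|\phi\|_\infty\le1$, and take $g=1-u\phi$ with
$|u|<1$. We have $-\log\la g,\rho\ra=\sum_{n\ge1}u^nG_{n,\phi}(\rho)/n$,
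uniformly in $\rho$. By Lemma \ref{series}, the martingale \eqref{log} is
therefore $\sum_{n\ge1}u^nS^{n,\phi}_t/n$, and the series converges uniformly
on the probability space. So for $s\le t$ and $A\in\mathcal G_s$,
\[
\sum_{n\ge1}\frac{u^n}n\,\E\big[1_A\big(S^{n,\phi}_t-S^{n,\phi}_s\big)\big]=0
\qquad\text{for all }|u|<1.
\]
All the coefficients of this power series vanish. Thus each process \eqref{mp}
is a martingale, and by homogeneity this holds for every continuous $\phi$.
Lemma \ref{moments} shows that $(\rho_t)$ is an $M$-GFVI, and
$\rho_0=Z_0/|Z_0|$.
\end{proof}

\end{document}
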